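\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xspace}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Tab}{Tab}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\bcoloring}{$b$-\textsc{coloring}\xspace}

\title{Finding $b$-colorings Using Feedback Edges\\ and Color Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $b$-coloring of a graph, adjacent vertices have different colors, and every color appears on a vertex whose neighbors carry all the remaining colors.
Deciding whether such a coloring with exactly $k$ colors exists is \textsf{NP}-complete.
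Balab\'an showed that on $n$-vertex graphs with feedback edge number $p$, it can be decided in time $2^{\Oh(p^2)}\cdot n^{\Oh(1)}$.
That proof rests on a long analysis of the configurations that obstruct a $b$-coloring.

We give a short, self-contained proof of this theorem, which also lowers the running time to $2^{\Oh(p\log p)}\cdot n^{\Oh(1)}$.
We guess the colors at the ends of the feedback edges and run one dynamic program along a spanning tree, storing its states up to a permutation of the other colors.

\medskip\noindent
\textbf{Keywords:} $b$-coloring, fixed-parameter algorithms, feedback edge number, dynamic programming
\end{abstract}

\section{Introduction}\label{sec:intro}

A vertex of a properly colored graph is a \emph{$b$-vertex} if every color other than its own occurs on one of its neighbors.
A color class without a $b$-vertex can be eliminated by moving each of its vertices to another class.
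The proper colorings in which every class has a $b$-vertex are called \emph{$b$-colorings}.
They were introduced by \citet{IM99}, together with the \emph{$b$-chromatic number}, which is the largest number of colors in a $b$-coloring of the graph; see \citet{JP18} for a survey.
We study the \bcoloring problem: does a given graph have a $b$-coloring with exactly $k$ colors?
Solving it for every $k$ also determines the $b$-chromatic number.

Computing the $b$-chromatic number is \textsf{NP}-hard, but it takes polynomial time on trees \citep{IM99}.
More generally, \citet{JLL24} solved \bcoloring in polynomial time on every class of bounded clique-width.
They also solved it in time $2^{\Oh(wk)}\cdot n$ on $n$-vertex graphs of tree-width $w$.
When $k$ is unbounded, an \FPT algorithm parameterized by $w$ is unlikely, since \citet{JLS23} showed that the problem is \textsf{XNLP}-complete already for path-width.

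This leads to the \emph{feedback edge number} $p$, which counts the edges outside a maximal spanning forest.
The main theorem of \citet[Theorem~4.1 of the full version]{Bal26} states that \bcoloring is solvable in time $2^{\Oh(p^2)}\cdot n^{\Oh(1)}$.
We know of no other proof of this theorem.
\citet{BB26} found a much simpler algorithm under the same parameterization for the related $b^*$-colorings, in which one closed neighborhood must contain a $b$-vertex of every color.
However, their argument depends on this locality, which $b$-colorings lack.

\subparagraph*{Our contribution.}
In Section~\ref{sec:fen}, we give a short proof of Balab\'an's theorem with the better running time $2^{\Oh(p\log p)}\cdot n^{\Oh(1)}$, see Theorem~\ref{thm:fen}.
Like the original algorithm, ours works for all graphs and all $k$, and it returns a $b$-coloring whenever there is one.
The proof treats all values of $k$ in the same way and invokes no earlier result on $b$-colorings.

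\subparagraph*{The original algorithm.}
\citet{Bal26} uses the tree-width algorithm when $k<96p+18$.
For larger $k$, the algorithm computes a set of $\Oh(p)$ vertices that contains an edge of every cycle and has no short detours outside it.
It guesses the colors and the $b$-vertices in this set, and then a plan for placing some of the other $b$-vertices.
Vertices chosen according to the plan may leave some vertex without an admissible color.
Such a vertex is called a \emph{pivot}, after the corresponding obstruction for trees found by \citet{IM99}.
Much of the proof is spent on removing pivots by local changes while preserving several invariants.
The coloring is then completed by matching arguments and a greedy step.
Of all these steps, we retain only the idea of guessing a coloring of a small set that contains an edge of every cycle.

\subparagraph*{Overview of our algorithm.}
Suppose first that the graph is a rooted tree, and consider a colored subtree that is attached to the rest only at its top vertex.
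Three things about its coloring matter: the color $c$ of the top vertex, the set $A$ of colors that this vertex has seen, and the set $B$ of colors that already have a $b$-vertex.
There are exponentially many triples $(c,A,B)$, but only polynomially many up to renaming the colors.
The same is true for \emph{pairs} of triples, so two subtrees can be joined in polynomial time.

In a general graph, we first guess the colors of the at most $2p$ ends of the feedback edges.
After that, a feedback edge merely shows a known color to each of its ends, so the same dynamic program works on a spanning tree.
The guessed colors can no longer be renamed, which multiplies the number of states by $2^{\Oh(p)}$.

Both ingredients have precedents.
The triple $(c,A,B)$ is essentially the state of the tree-width algorithm of \citet{JLL24} for a bag with one vertex.
Recording only how many colors behave in each way is the basis of their clique-width algorithm, and for ordinary colorings it goes back to \citet{Wan94} and \citet{EGW01}.
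In those algorithms, the number of behaviors grows with the width, and so does the degree of the polynomial.
Our observation is that once the ends of the feedback edges are colored, this number is an absolute constant.

\section{Preliminaries}\label{sec:prelims}

We write $[i,j]$ for the set of integers $a$ with $i\le a\le j$, and $[j]$ for $[1,j]$.
Graphs are finite and simple.
The subgraph of $G$ induced by $U$ is $G[U]$, and $N[v]$ consists of $v$ and its neighbors.
If two functions $f$ and $g$ agree wherever both are defined, then $f\cup g$ is their common extension to the union of their domains.

\subparagraph*{Structural parameters.}
A \emph{feedback edge set} of $G$ is a set $F$ of edges whose deletion leaves a forest $G-F$.
The smallest such sets are the complements of maximal spanning forests, so one of them can be found by a graph search.
Its size is the \emph{feedback edge number} of $G$.

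\subparagraph*{Colorings.}
An assignment of colors to vertices is a \emph{proper coloring} if the two ends of every edge get different colors.
Given a proper coloring $\psi\colon V(G)\to[k]$, we call $v$ a \emph{$b$-vertex} if $[k]\subseteq\psi(N[v])$.
If each color in $[k]$ is the color of some $b$-vertex, then $\psi$ is a \emph{$k$-$b$-coloring}.
An instance of \bcoloring consists of a graph $G$ and a positive integer $k$, and the question is whether $G$ has a $k$-$b$-coloring.

\section{Feedback Edge Number}\label{sec:fen}

Our goal is the following statement, in which $p\log p$ is read as $0$ for $p=0$.

\begin{theorem}\label{thm:fen}
Given an $n$-vertex graph $G$ with feedback edge number $p$ and a positive integer $k$, one can find a $k$-$b$-coloring of $G$, or determine that there is none, in time $2^{\Oh(p\log p)}\cdot n^{\Oh(1)}$.
\end{theorem}

Section~\ref{sub:setup} defines the states of the dynamic program, and Section~\ref{sub:join} shows how they combine.
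Section~\ref{sub:sort} reduces their number by symmetry, and Section~\ref{sub:finish} assembles the algorithm.

\subsection{Initial setup}\label{sub:setup}

We may assume $k\le n$, as otherwise there is no $k$-$b$-coloring.
Let $F$ be a feedback edge set of size $p$.
To treat all components at once, we form a graph $H$ from $G$ by adding a new vertex $r$ with exactly one neighbor in each component of $G-F$.
Then $T:=H-F$ is a spanning tree of $H$, which we root at $r$.
From now on, neighborhoods are taken in $H$.

Let $S$ consist of $r$ and the ends of the edges in $F$. Thus,
\begin{equation}\label{eq:S}
\text{every edge of $H$ that is not in $T$ has both ends in $S$.}
\end{equation}
Let $q:=\min(2p,k)$.
A \emph{precoloring} is a proper coloring $\chi$ of $H[S]$ that gives $r$ the dummy color $0$ and maps $S\setminus\{r\}$ into $[q]$.
We keep one precoloring $\chi$ fixed until Section~\ref{sub:finish}.

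We build $T$ by attaching one child at a time.
Let $v$ be a vertex with children $u_1,\dots,u_d$, listed in an arbitrary fixed order.
For $i\in[0,d]$, let $P(v,i)$ consist of $v$, the children $u_1,\dots,u_i$, and all descendants of these children.
We call this set a \emph{piece} with \emph{top} $v$, and we abbreviate $P(v,d)$ to $P(v)$.
There are $2n+1$ pieces, and $P(r)=V(H)$.

If $w$ is a vertex of a piece $P$ other than its top, then the parent and all children of $w$ lie in $P$.
By~\eqref{eq:S}, it follows that $N[w]\subseteq P\cup S$.
Hence, the set $B$ below is well defined.

\begin{definition}\label{def:state}
A \emph{state} is a triple $(c,A,B)$ with $c\in[0,k]$ and $A,B\subseteq[0,k]$.
Let $P$ be a piece with top $v$.
A \emph{$P$-coloring} is a proper coloring $\psi$ of $H[P\cup S]$ that extends $\chi$ and maps $P\setminus S$ into $[k]$.
The \emph{state of $\psi$} is given by
\begin{align*}
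c&=\psi(v),\\
A&=\psi\bigl(N[v]\cap(P\cup S)\bigr),\\
B&=\{\psi(w) \mid w\in P\setminus\{v\} \text{ and } [k]\subseteq\psi(N[w])\}.
\end{align*}
\end{definition}

Note that the precolored vertices remain in the tree, and they contribute to $B$ in the same way as all other vertices.

\subsection{Joining two pieces}\label{sub:join}

A piece $P=P(v,i)$ with $i\ge1$ is the disjoint union of $P_1=P(v,i-1)$ and $P_2=P(u)$, where $u$ is the $i$-th child of $v$.
We say that $P$ is the \emph{join} of $P_1$ and $P_2$.
The corresponding operation on states lets $u$ and $v$ see each other and tests whether $u$ has become a $b$-vertex.

\begin{definition}\label{def:join}
Two states $\sigma_1=(c_1,A_1,B_1)$ and $\sigma_2=(c_2,A_2,B_2)$ are \emph{compatible} if $c_1\ne c_2$.
In that case, we set
\[
\sigma_1\oplus\sigma_2:=(c_1,\;A_1\cup\{c_2\},\;B_1\cup B_2\cup D),
\]
where $D=\{c_2\}$ if $[k]\subseteq A_2\cup\{c_1\}$, and $D=\emptyset$ otherwise.
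\end{definition}

\begin{lemma}\label{lem:join}
Let $P$ be the join of $P_1$ and $P_2$.
The $P$-colorings are exactly the unions $\psi_1\cup\psi_2$ of a $P_1$-coloring and a $P_2$-coloring whose states $\sigma_1$ and $\sigma_2$ are compatible.
The state of such a union is $\sigma_1\oplus\sigma_2$.
\end{lemma}

\begin{proof}
Let $v$ and $u$ be the tops of $P_1$ and $P_2$.
The only edge of $T$ between $P_1$ and $P_2$ is $vu$.
By~\eqref{eq:S}, every other edge of $H$ between $P_1$ and $P_2$ has both ends in $S$.
Therefore, each edge of $H[P\cup S]$ other than $vu$ lies in $H[P_1\cup S]$ or in $H[P_2\cup S]$.

The domains of a $P_1$-coloring $\psi_1$ and a $P_2$-coloring $\psi_2$ intersect in $S$, where both equal $\chi$.
Thus $\psi:=\psi_1\cup\psi_2$ is well defined, and by the previous paragraph, it is a $P$-coloring if and only if $\psi_1(v)\ne\psi_2(u)$.
Conversely, every $P$-coloring is the union of its restrictions to $P_1\cup S$ and $P_2\cup S$.
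This proves the first claim.

For the second claim, write $\sigma_j=(c_j,A_j,B_j)$, and let $(c,A,B)$ be the state of $\psi$.
We have $c=\psi(v)=c_1$.
The neighbors of $v$ in $P\cup S$ are its neighbors in $P_1\cup S$ together with $u$, so $A=A_1\cup\{c_2\}$.
To determine $B$, split $P\setminus\{v\}$ into $P_1\setminus\{v\}$, $P_2\setminus\{u\}$, and $\{u\}$.
A vertex $w\in P_j$ other than the top of $P_j$ satisfies $N[w]\subseteq P_j\cup S$, so $\psi(N[w])=\psi_j(N[w])$.
Hence, the first two parts contribute $B_1$ and $B_2$.
Finally, all children of $u$ lie in $P_2$, so by~\eqref{eq:S}, every neighbor of $u$ other than $v$ lies in $P_2\cup S$.
Hence, $\psi(N[u])=A_2\cup\{c_1\}$, and $u$ contributes $D$.
\end{proof}

\subsection{Sorting the colors}\label{sub:sort}

A \emph{renaming} is a permutation $\pi$ of $[0,k]$ that fixes every color in $[0,q]$.
It acts on states by $\pi(c,A,B):=(\pi(c),\pi(A),\pi(B))$, and on pairs of states by $\pi(\sigma_1,\sigma_2):=(\pi(\sigma_1),\pi(\sigma_2))$.

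\begin{observation}\label{obs:rename}
If $\psi$ is a $P$-coloring with state $\sigma$ and $\pi$ is a renaming, then $\pi\circ\psi$ is a $P$-coloring with state $\pi(\sigma)$.
\end{observation}

\begin{proof}
This follows from Definition~\ref{def:state}, because $\pi$ is a bijection that fixes every color used by $\chi$ and maps $[k]$ onto itself.
\end{proof}

We regard a state $(c,A,B)$ as the 0/1 matrix with columns indexed by $[0,k]$ whose three rows are the indicator vectors of $\{c\}$, $A$, and $B$.
A pair of states is the six-row matrix obtained by placing the first state above the second.
Renamings act on these matrices by permuting the columns $q+1,\dots,k$.
A matrix is \emph{sorted} if these columns are in non-decreasing lexicographic order.
For each matrix $M$, exactly one matrix of the form $\pi(M)$ is sorted, and we denote it by $\sort(M)$.
Both $\sort(M)$ and a suitable $\pi$ can be computed in polynomial time, and applying a renaming to $M$ does not change $\sort(M)$.

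\begin{observation}\label{obs:count}
There are at most $64^{q+1}(k+1)^{64}$ sorted pairs of states, and they can be listed in time $2^{\Oh(p)}\cdot n^{\Oh(1)}$.
\end{observation}

\begin{proof}
A column with six entries has $64$ possible values.
A sorted matrix is determined by its columns $0,\dots,q$ and by the number of times each value occurs among the remaining columns.
We list all these matrices and keep those with exactly one $1$ in each of the first and fourth rows.
The time bound follows from $q\le2p$ and $k\le n$.
\end{proof}

The \emph{table} of a piece $P$ is
\[
\Tab(P):=\{\sort(\sigma)\mid \sigma\text{ is the state of a $P$-coloring}\}.
\]
The table loses no information: by Observation~\ref{obs:rename}, for every state $\sigma$,
\begin{equation}\label{eq:lookup}
\sigma\text{ is the state of a $P$-coloring}\quad\Longleftrightarrow\quad\sort(\sigma)\in\Tab(P).
\end{equation}

The next lemma is the recurrence of the dynamic program.
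In its statement, the pair is sorted as a single six-row matrix, so $\sigma_2$ need not be sorted on its own.
This is what accounts for all the ways in which the color sets of the two states can overlap.

\begin{lemma}\label{lem:table}
Let $P$ be the join of $P_1$ and $P_2$.
Then $\Tab(P)$ is the set of all states $\sort(\sigma_1\oplus\sigma_2)$, where $(\sigma_1,\sigma_2)$ is a sorted pair of compatible states such that $\sort(\sigma_1)\in\Tab(P_1)$ and $\sort(\sigma_2)\in\Tab(P_2)$.
\end{lemma}

\begin{proof}
Let $(\sigma_1,\sigma_2)$ be such a pair.
By~\eqref{eq:lookup}, each $\sigma_j$ is the state of a $P_j$-coloring.
By Lemma~\ref{lem:join}, the union of these two colorings is a $P$-coloring with state $\sigma_1\oplus\sigma_2$, so $\sort(\sigma_1\oplus\sigma_2)\in\Tab(P)$.

Conversely, let $\psi$ be a $P$-coloring with state $\sigma$.
Consider the pair formed by the states of its restrictions to $P_1\cup S$ and $P_2\cup S$, and let $\pi$ be a renaming that turns it into a sorted pair $(\sigma_1,\sigma_2)$.
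By Observation~\ref{obs:rename}, $\pi\circ\psi$ is a $P$-coloring with state $\pi(\sigma)$, and its two restrictions have states $\sigma_1$ and $\sigma_2$.
In particular, $\sort(\sigma_j)\in\Tab(P_j)$ for $j\in[2]$.
By Lemma~\ref{lem:join}, $\sigma_1$ and $\sigma_2$ are compatible and $\pi(\sigma)=\sigma_1\oplus\sigma_2$.
Hence, $\sort(\sigma)=\sort(\sigma_1\oplus\sigma_2)$.
\end{proof}

\subsection{Finishing the proof}\label{sub:finish}

\begin{proof}[Proof of Theorem~\ref{thm:fen}]
For each precoloring $\chi$, we compute the tables of all pieces in order of increasing size.
A one-vertex piece $P$ has at most $k$ different $P$-colorings, so its table is obtained by listing them.
Every other piece is the join of two smaller ones, and its table is obtained from Lemma~\ref{lem:table} by going through all sorted pairs of states.
We accept if, for some $\chi$, the table of $P(r)$ contains a state $(c,A,B)$ with $B=[k]$.

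To see that this is correct, recall that $P(r)=V(H)$.
The $P(r)$-colorings are thus exactly the proper colorings $V(G)\to[k]$ that agree with $\chi$ on $S\setminus\{r\}$, extended by giving $r$ the color $0$.
Since $P(r)\setminus\{r\}=V(G)$ and $0\notin[k]$, the set $B$ in the state of such a coloring consists of the colors that have a $b$-vertex in $G$.
Sorting does not affect whether $B=[k]$.
Hence, we accept if and only if some $k$-$b$-coloring of $G$ agrees with some precoloring on $S\setminus\{r\}$.
Every $k$-$b$-coloring uses at most $\min(2p,k)=q$ colors on $S\setminus\{r\}$, so it agrees with a precoloring after a suitable permutation of $[k]$.
Therefore, we accept exactly when $G$ has a $k$-$b$-coloring.

There are at most $(2p+1)^{2p}$ precolorings and $2n+1$ pieces.
By Observation~\ref{obs:count}, each table has size at most $2^{\Oh(p)}\cdot n^{\Oh(1)}$ and is computed in time $2^{\Oh(p)}\cdot n^{\Oh(1)}$.
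The total running time is $2^{\Oh(p\log p)}\cdot n^{\Oh(1)}$.

To output a coloring, we store with each entry of $\Tab(P)$ one $P$-coloring that has this entry as its state.
For a one-vertex piece, one of the listed colorings will do by~\eqref{eq:lookup}.
Suppose that an entry arises from a pair $(\sigma_1,\sigma_2)$.
We rename the colorings stored with $\sort(\sigma_1)$ and $\sort(\sigma_2)$ so that their states become $\sigma_1$ and $\sigma_2$, take their union, and rename it so that its state is sorted.
This adds polynomial time per entry.
The coloring stored with an accepting entry restricts to a $k$-$b$-coloring of $G$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The fixed-parameter tractability of \bcoloring for the feedback edge number follows from the symmetry of the colors, without any knowledge of what obstructs a $b$-coloring.
The proof of \citet{Bal26} retains independent interest, because it describes these obstructions explicitly when $k$ is large.
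The polynomial factor in our running time has a high degree, which we have not tried to reduce.
We also leave open whether the factor $2^{\Oh(p\log p)}$ can be replaced by $2^{\Oh(p)}$; only the enumeration of precolorings exceeds this bound.

The method does not answer Balab\'an's question about the feedback \emph{vertex} number.
A feedback vertex may have many neighbors that are not precolored, spread over the whole forest.
Recording the colors it has seen would add a row to our matrices for each such vertex, and the degree of the polynomial would then depend on the parameter.

\end{document}
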